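# General expressions and optimal bounds for the transport coefficients of arbitrarily twinned crystals

Claude

*Autonomous unpublished manuscript*

An exact expression is derived for the in-plane transport coefficients of a crystal with an arbitrary two-dimensional pattern of twin domains. It covers any number of coupled currents, with or without a magnetic field, and the pattern enters only through one probability measure on the circle. The expression is shown to be complete. The proportions of the domain types fix one Fourier coefficient of the measure, and every measure with that coefficient is approached by patterns having exactly those proportions. The same holds for a planar polycrystal of any prescribed texture. A necessary and sufficient test for sets of measurements follows. The exact ranges of the resistivity $\rho$ and thermal conductivity $\kappa$ are also found for patterns of limited elastic misfit, including patterns that vary along the $c$-axis. For an equally twinned crystal with $\rho_a=2\rho_b$ and vanishing misfit, the range is $1.400\le\rho/\rho_b\le1.429$.

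## I. INTRODUCTION

Orthorhombic crystals such as $YBa_2Cu_3O_{7-\delta}$ usually contain domains of two types, with the $a$- and $b$-axes interchanged. Let a proportion $p$ of the crystal have $a$ along the direction of measurement $y$ (type A), and a proportion $q=1-p$ have $b$ along $y$ (type B). Wittorff[1] showed that if all twin boundaries are parallel and at 45° to $y$, the resistivity is

$$\rho_W=\frac{(p\rho_a+q\rho_b)^2+\rho_a\rho_b}{\rho_a+\rho_b}\tag{1}$$

with a similar expression for $\kappa$. However, real crystals commonly contain both $(110)$ and $(1\bar10)$ boundaries, arranged in colonies that meet or overlie one another. Equation 1 does not cover such crystals, nor their Hall, thermoelectric and thermomagnetic coefficients.

The theory of composites gives partial answers. For a single measurement, duality fixes the determinant of the effective tensor,[2] and the attainable tensors at given $p$ are known.[3,4] For several measurements or coupled currents, the problem has been solved for two *isotropic* phases.[5,6] For two general anisotropic phases the method of those papers fails: hierarchical laminates do not give all effective tensors, even with only two coupled currents.[4]

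The closest earlier work is that of Clark and Milton.[7] They showed that the conductivity function of any planar polycrystal can be imitated by sequential laminates. In their laminates the orientation of each layer is tied to its normal, and the texture is not prescribed. Their result therefore does not say what is possible with two given orientations in given proportions. Stieltjes integrals are available for uniaxial crystals,[8] and exact relations for planar thermoelectrics.[9] But Milton[10] records as unknown whether the effective conductivity of a planar polycrystal, as a function of the full crystal tensor, has a simple integral representation.

Three results are obtained here.

1. Such a representation exists, for any number of coupled currents (§II, Equation 11).
2. It is complete for every prescribed texture, and in particular for twins at every $p$ (§IV). This determines exactly which sets of transport tensors one crystal can have (§V).
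3. When the elastic misfit of the twin pattern is limited, the exact range of $\rho$ has a closed form (§VI and §VII, Equation 26). This shows why Equation 1 can fit crystals that violate its assumptions (§VIII).

As in Ref. 1, transport is local and the twin boundaries have no resistance of their own.

## II. CRYSTAL WITH AN ARBITRARY TWIN PATTERN

Suppose that at the point $(x,y)$ the lattice is rotated by an angle $\phi(x,y)$ from that of a type A region. The pattern $\phi$ is any measurable periodic function, with a cell as large as we please, and $\langle\cdot\rangle$ denotes the cell average. Put

$$s=e^{2i\phi},\qquad m=\langle s\rangle .$$

The *texture* $\tau$ is the distribution of the values of $s$ by area. For an ordinary twinned crystal $s=+1$ in type A and $s=-1$ in type B, so $m=p-q$.

Let there be $N$ conserved currents, driven by the gradients $E=\nabla u$ of $N$ potentials. In a type A region,

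$$\begin{bmatrix}J_x\\J_y\end{bmatrix}=L\begin{bmatrix}E_x\\E_y\end{bmatrix},\qquad L=\begin{bmatrix}L_{xx}&L_{xy}\\L_{yx}&L_{yy}\end{bmatrix}\tag{2}$$

where the blocks are real $N\times N$ matrices. We require only that $L+L^T$ be positive definite, so a magnetic field along $c$ is allowed. The rotated tensor is written $L^\phi$. The effective tensor is defined by $\langle J\rangle=L^*\langle E\rangle$ for periodic fields, and it too has positive definite symmetric part.

Introduce stream functions by $J_x=v_y$ and $J_y=-v_x$, and let $w=(u,v)$. Subscripts on potentials and stream functions denote derivatives. Equation 2 can then be rearranged as

$$w_x=T(L)\,w_y,\qquad T(L)=\begin{bmatrix}-L_{xx}^{-1}L_{xy}&L_{xx}^{-1}\\ L_{yx}L_{xx}^{-1}L_{xy}-L_{yy}&-L_{yx}L_{xx}^{-1}\end{bmatrix}\tag{3}$$

The matrix $T(L)$ determines $L$. We treat it in the manner of Stroh,[11] and reduce the problem to a Beltrami equation, as is classical for one current.[12]

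First, $T(L)$ has no real eigenvalue. If $w_x$ were a real multiple of $w_y$, then $E\cdot J=u_x\cdot v_y-u_y\cdot v_x$ would vanish, forcing $E=J=0$. So $N$ eigenvalues lie in the lower half-plane. Let the rows of the $N\times2N$ matrix $P$ be a basis of the corresponding left invariant subspace. Then

$$P\,T(L)=-iHP,\qquad K\equiv(H-1)(H+1)^{-1}\tag{4}$$

where the eigenvalues of $H$ have positive real part, and those of $K$ lie inside the unit circle. The rows of $P$ and their complex conjugates form a basis, so a real matrix $X$ is determined by $PX$.

Put $W=Pw$, $\partial=(\partial_x-i\partial_y)/2$ and $\bar\partial=(\partial_x+i\partial_y)/2$. Equation 3 becomes $W_x=-iHW_y$, which is the same as $\bar\partial W=K\partial W$. In axes rotated by $\phi$, the operators $\partial$ and $\bar\partial$ become $e^{i\phi}\partial$ and $e^{-i\phi}\bar\partial$, while $u$ and $v$ are unchanged. Hence throughout the crystal

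$$\bar\partial W=sK\,\partial W\tag{5}$$

with the *same* $P$ and $K$ in every domain. Solving for $W_x$ gives

$$P\,T(L^\phi)=-i(1+sK)(1-sK)^{-1}P\tag{6}$$

Let $S$ be the operator that removes the mean of a periodic function and multiplies each other Fourier component by $e^{-2i\alpha}$, where $\alpha$ is the angle between its wave vector and the $x$-axis. It has norm 1 in mean square, and

$$\partial W=\langle\partial W\rangle+S\bar\partial W\tag{7}$$

We iterate Equations 5 and 7. The series converges because the powers of $K$ decay geometrically, and its average is

$$\langle\bar\partial W\rangle=F(K)\langle\partial W\rangle,\qquad F(\lambda)=\sum_{n\ge0}\lambda^{n+1}\big\langle s\,(Ss)^n1\big\rangle\tag{8}$$

The scalar function $F$ depends on the pattern alone. It is analytic for $|\lambda|<1$, with $F(0)=0$ and $F'(0)=m$. If $g$ solves $g=1+\lambda S(sg)$, then $F=\lambda\langle sg\rangle$, and Parseval's identity gives

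$$1-|F(\lambda)|^2=(1-|\lambda|^2)\langle|g|^2\rangle>0\tag{9}$$

Thus $(1+F)/(1-F)$ has positive real part and equals 1 at the origin. By Herglotz's theorem,[13] there is a unique probability measure $\nu$ on the angles modulo 180° such that

$$\frac{1+F(\lambda)}{1-F(\lambda)}=\int\frac{1+e^{2i\phi}\lambda}{1-e^{2i\phi}\lambda}\,d\nu(\phi)\tag{10}$$

Equation 8 says that $P\,T(L^*)=-i[1+F(K)][1-F(K)]^{-1}P$. Substituting $K$ for $\lambda$ in Equation 10 and using Equation 6, we obtain the general expression:

$$\boxed{\;T(L^*)=\int T(L^\phi)\,d\nu(\phi),\qquad\int e^{2i\phi}\,d\nu(\phi)=m\;}\tag{11}$$

*One measure $\nu$, fixed by the pattern, serves for every $N$ and every $L$.* In general it differs from the texture.

Equation 11 also holds for complex $L$ with positive definite Hermitian part. Both sides are analytic on that convex set, and they agree at its real points. For $N=1$ this is the representation sought in Ref. 10.

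For an ordinary electrical measurement, $L=\mathrm{diag}(\sigma_b,\sigma_a)$. We may take $P=(\sigma_0,\,i)$ with $\sigma_0=\sqrt{\sigma_a\sigma_b}$, and $K$ is then a number $k$. Setting $\langle J_x\rangle=0$ gives

$$k=\frac{\sqrt{\rho_b}-\sqrt{\rho_a}}{\sqrt{\rho_b}+\sqrt{\rho_a}},\qquad\frac{1+F(k)}{1-F(k)}=\frac{\sqrt{\rho_a\rho_b}+i\rho^*_{xy}}{\rho^*_{yy}}\tag{12}$$

Since $k$ can be anywhere in $(-1,1)$, no other measure satisfies Equation 11 for all $L$. The measured resistivity is $\rho=\rho^*_{yy}$, and the lower left element of Equation 11 reads

$$\frac1\rho=\int\frac{d\nu(\phi)}{\rho_a\cos^2\phi+\rho_b\sin^2\phi},\qquad\kappa=\int\frac{\kappa_a\kappa_b\,d\nu(\phi)}{\kappa_b\cos^2\phi+\kappa_a\sin^2\phi}\tag{13}$$

## III. LAYERED PATTERNS

We call $F$ *attainable with texture $\tau$* if it is a pointwise limit of the functions of patterns with a square cell and texture exactly $\tau$. Because $|F|<1$, such convergence is locally uniform. It is equivalent to weak convergence of $\nu$, and so gives convergence of $L^*$ for all $L$ at once. A limit of attainable functions is attainable.

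Take patterns $s_j$ with functions $F_j$ and textures $\tau_j$. Shrink them, and stack them in parallel layers in proportions $t_j$, with the normal at angle $\alpha$. Put $\zeta=e^{-2i\alpha}$. Then the function $F$ given by

$$\frac1{1-\zeta F}=\sum_j\frac{t_j}{1-\zeta F_j}\tag{14}$$

is attainable with texture $\sum t_j\tau_j$. This is the usual lamination rule[14] in the present variables. We derive it because the texture must be kept exact.

Let the normal have a rational direction, and let $\chi_j$ be the periodic indicator function of layer $j$. Fill that layer with $s_j(M\mathbf r)$, where $M$ is a large integer. The small cells cut by layer boundaries have total area $O(1/M)$. Refill the part of them lying in layer $j$ with any arrangement of texture $\tau_j$. The resulting pattern $s$ has exactly the required texture.

Fix $\lambda$, and put $C_j=1/(1-\zeta F_j)$ and $C=\sum t_jC_j$. Let $g_j=C_j+Sh_j$ with $h_j=\lambda s_jg_j$, so that $\langle h_j\rangle=F_jC_j$. Define

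$$g=\sum_j\chi_j\,g_j(M\mathbf r),\qquad h=\sum_j\chi_j\,h_j(M\mathbf r).$$

Then $h-\lambda sg\to0$ in mean square, since it vanishes outside the refilled cells.

For a wave vector $\boldsymbol\xi\neq0$, the difference $S(\chi_je^{iM\boldsymbol\xi\cdot\mathbf r})-\chi_jSe^{iM\boldsymbol\xi\cdot\mathbf r}$ tends to zero in mean square, by dominated convergence in the Fourier series of $\chi_j$. By linearity and density, the same holds for the fluctuating part of $h_j(M\mathbf r)$. Also $S\chi_j=\zeta(\chi_j-t_j)$. Therefore

$$Sh=g-\sum_j\chi_jC_j+\zeta\sum_j(\chi_j-t_j)F_jC_j+o(1)=g-C+o(1)\tag{15}$$

The inverse of $1-\lambda Ss$ has norm at most $1/(1-|\lambda|)$, so $g$ differs by $o(1)$ from the exact solution with mean $C$. In the limit, $FC=\sum t_jF_jC_j=(C-1)/\zeta$, which is Equation 14. By continuity the rule extends to all normals and to all attainable $F_j$.

Layering the two pure domain types, for which $F_j=\pm\lambda$, gives

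$$F=\lambda\,\frac{m+\zeta\lambda}{1+m\zeta\lambda}\tag{16}$$

For boundaries at 45° we have $\zeta=\pm i$, and Equations 12 and 16 reproduce Equation 1. With Equations 10 and 11 they also give all the coupled coefficients of Wittorff's crystal. For example, at $p=0.5$ and $\zeta=i$, the measure $\nu$ has equal weights at 22.5° and 112.5°.

## IV. COMPLETENESS OF THE EXPRESSION

We now prove the converse of §II. *For any texture $\tau$ with mean $m$, every probability measure $\nu$ with $\int e^{2i\phi}d\nu=m$ is attainable with texture $\tau$.* Equivalently, every analytic map $F$ of the unit disc into itself with $F(0)=0$ and $F'(0)=m$ is attainable.

If $|m|=1$, the texture is a single orientation, and Schwarz's lemma gives $F=m\lambda$. This is the function of the untwinned crystal. If $|m|<1$, two applications of the lemma show that the functions in question are

$$F=\lambda\,\frac{m+\lambda f(\lambda)}{1+\bar m\lambda f(\lambda)}\tag{17}$$

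with $f$ analytic and $|f|\le1$.

Suppose first that $\tau$ consists of $r$ distinct orientations $s_1,\dots,s_r$, with positive proportions $p_1,\dots,p_r$. Suppose also that $F$ is a Blaschke product of degree $d$, that is, a rational self-map of the disc with modulus 1 on the circle. This is the case in which $\nu$ has $d$ atoms.

We remove one layer at a time, an idea taken from Refs 5 and 7. Here, however, the orientation of the layer is prescribed and its normal is then chosen to suit. The argument is by induction on $d+r$. If $d=1$ or $r=1$, then $|m|=1$ and there is nothing to prove. So let $d,r\ge2$.

The non-constant Blaschke product $F/\lambda$ takes every value of modulus 1 on the circle. Hence there is a point $\lambda_1$ on the circle with $F(\lambda_1)=s_1\lambda_1$. Choose the normal so that $\zeta=1/(s_1\lambda_1)$.

On the circle $\lambda F'/F=|F'|>0$. The equation $\zeta F=1$ therefore has $d$ simple roots $\lambda_1,\dots,\lambda_d$, all on the circle. Since $F(\infty)=\infty$, the partial fraction expansion has no constant term:

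$$\frac1{1-\zeta F(\lambda)}=\sum_{l=1}^d\frac{t_l}{1-\lambda/\lambda_l},\qquad t_l=\frac1{|F'(\lambda_l)|}\tag{18}$$

Setting $\lambda=0$ shows that $\sum t_l=1$. The first term is $t_1/(1-\zeta s_1\lambda)$, which is precisely the contribution to Equation 14 of a layer of orientation $s_1$.

Put $t=\min(t_1,p_1)$, which is less than 1, and define $G$ by

$$\frac1{1-\zeta F}=\frac t{1-\zeta s_1\lambda}+\frac{1-t}{1-\zeta G}\tag{19}$$

Then $1/(1-\zeta G)$ is again a sum like Equation 18, with non-negative weights totalling 1. Its real part exceeds $1/2$ in the disc and equals $1/2$ on the circle, away from its poles. So $G$ is a Blaschke product with $G(0)=0$. Its degree is $d-1$ if $t=t_1$, and $d$ otherwise.

Differentiating Equation 19 gives $G'(0)=(m-ts_1)/(1-t)$. This is the mean of the texture that remains when an amount $t$ of orientation $s_1$ is removed from $\tau$. If $t=p_1$, that texture has $r-1$ orientations. In either case $d+r$ has fallen, so $G$ is attainable with the remaining texture. By Equation 14, $F$ is attainable with texture $\tau$.

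The last removal lowers both $d$ and $r$. The construction is thus a sequential laminate with at most $d+r-3$ layerings, or $d-1$ for an ordinary twinned crystal.

The restriction on $F$ is lifted by Carathéodory's theorem.[13] This states that an analytic function bounded by 1 in the disc is a pointwise limit of finite Blaschke products having the same value at the origin. We apply it to $F/\lambda$.

To lift the restriction on $\tau$, divide the circle into arcs shorter than $\delta$, and move the mass of each arc to its midpoint. The new texture has mean $m'$ with $|m'-m|\le\delta$. For small $\delta$, Equation 17 with $m'$ in place of $m$ is attainable with this texture, and it tends to $F$ as $\delta\to0$. In each approximating pattern, now spread the orientations back over their arcs so as to restore $\tau$. This changes $s$ by at most $\delta$ at any point. By Equation 8, it changes the function by at most $\delta/(1-|\lambda|)^2$. Letting $\delta\to0$ completes the proof.

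For twins, all boundaries may moreover be taken along $(110)$ and $(1\bar10)$. The type A region can be approximated in area, at fixed $p$, by finite unions of rectangles with those sides. Multiplication by $s$ then converges strongly, so each term of Equation 8 converges.

It also follows that sequential laminates give, up to closure, all effective tensors at fixed $p$ and any $N$ whenever one phase is a rotation of the other. Problem 2 of Ref. 15 therefore has a positive answer for every such pair, although the answer is negative for general pairs.[4]

## V. THE CASE OF SEVERAL MEASUREMENTS ON ONE CRYSTAL

Suppose the electrical or thermal tensor is measured at several temperatures, with the pattern unchanged. Each tensor must be symmetric and have the single-domain determinant.[2] Equation 12 then converts it to a pair $(k_j,F_j)$.

Coupled measurements give pairs of the same kind. If $T(L)$ is diagonalisable, each left eigenvector with eigenvalue $-i(1+k_j)/(1-k_j)$, where $|k_j|<1$, must also be a left eigenvector of $T(L^*)$. Its new eigenvalue $-i(1+F_j)/(1-F_j)$ defines $F_j$.

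Equal values of $k_j$ must give equal $F_j$, and $k_j=0$ must give $F_j=0$. List the distinct non-zero values as $k_1,\dots,k_n$, and put $\mu_j=F_j/k_j$. Add the pair $k_0=0$, $\mu_0=m$.

By §II and §IV, the data are attainable exactly when some analytic function bounded by 1 in the disc takes the values $\mu_j$ at the points $k_j$. By Pick's theorem,[13] this holds if and only if

$$\left[\frac{1-\mu_j\bar\mu_l}{1-k_j\bar k_l}\right]_{j,l=0}^{n}\ \text{ is positive semidefinite.}\tag{20}$$

The relevance of such interpolation to composites has been noted before.[10] What is new is that the test is sufficient for each prescribed texture. No information about the texture beyond $m$ can sharpen it.

## VI. THE CASE OF A NEARLY STRESS-FREE CRYSTAL

Many patterns would carry a large elastic energy, and we now exclude them. We consider ordinary twins with $0<p<1$, and one current in zero magnetic field. The periodic pattern $s=\pm1$ may now vary along $z\parallel c$ as well. We write $\sigma_+=\max(\sigma_a,\sigma_b)$ and assume $\sigma_c\le\sigma_+$, as in the cuprates.

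Apart from a constant, the spontaneous strain is $\epsilon_0s\,\Xi$, where $\Xi=\mathrm{diag}(1,-1,0)$. We use the Fourier method of Khachaturyan and Kohn.[16] A displacement wave in direction $\mathbf n$ produces strains $\mathbf n\mathbf a^T+\mathbf a\mathbf n^T$. The part of $\Xi$ orthogonal to these is $Q\Xi Q$, where $Q=1-\mathbf n\mathbf n^T$. Its squared norm is

$$|\Xi|^2-2|\Xi\mathbf n|^2+(\mathbf n\cdot\Xi\mathbf n)^2=2n_z^2+(n_x^2-n_y^2)^2 .$$

Put $\tilde s=s-m$, so that $\langle\tilde s^2\rangle=4pq$. Let $\{\cdot\}$ denote an average over the Fourier components $\hat s$ of $\tilde s$, with weights $|\hat s|^2/4pq$. The least possible mean square elastic strain is then $4pq\,\epsilon_0^2\eta$, where

$$\eta=\big\{2n_z^2+(n_x^2-n_y^2)^2\big\}\tag{21}$$

We call $\eta$ the *misfit*. In linear elasticity, the stored energy lies between two positive multiples of it. It is 0 for Wittorff's crystal and 1 for boundaries along $(100)$. Equation 27 below shows that it also tends to 0 for broad bands of finely spaced twins of the two families, with a common $p$.

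Suppose $\eta\le\beta^2$, where $0<\beta<1$. Put $Z=\{n_z^2\}$ and $X=|\{n_x^2-n_y^2\}|$. Since $X\le1-Z$, we have $(X+Z)^2\le X^2+2Z\le\eta$. It follows that

$$\{n_x^2\},\ \{n_y^2\}\ \ge\ \frac{1-Z-X}2\ \ge\ \frac{1-\beta}2\tag{22}$$

We use trial fields of the Hashin–Shtrikman type.[17] Let $\sigma^{\rm ref}=\mathrm{diag}(\sigma_+,\sigma_+,\sigma_c)$. Let $\mathbf e$ be the gradient field of zero mean with Fourier components $\hat s\,\sigma_+n_y\mathbf n/(\mathbf n\cdot\sigma^{\rm ref}\mathbf n)$. Then

$$\langle\tilde se_y\rangle=4pqD,\qquad\langle\mathbf e\cdot\sigma^{\rm ref}\mathbf e\rangle=4pq\,\sigma_+D,\qquad D=\left\{\frac{\sigma_+n_y^2}{\mathbf n\cdot\sigma^{\rm ref}\mathbf n}\right\}\ge\{n_y^2\}\tag{23}$$

The first of these relations, with $\langle e_y\rangle=0$, shows that the mean of $e_y$ over each domain type is $D\tilde s$. At every point,

$$\mathbf e\cdot\sigma\mathbf e\le\mathbf e\cdot\sigma^{\rm ref}\mathbf e-(\sigma_+-\sigma_{yy})e_y^2 .$$

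Within each type, the mean of $e_y^2$ is at least the square of the mean of $e_y$. Also $\langle\sigma_{yy}\tilde s^2\rangle=4pq(q\sigma_a+p\sigma_b)$. Hence

$$\langle\mathbf e\cdot\sigma\mathbf e\rangle\le4pqD^2\left[q\sigma_a+p\sigma_b+\Lambda\sigma_+\right],\qquad\Lambda=\frac{1+\beta}{1-\beta}\tag{24}$$

where Equations 22 and 23 were used to give $1/D-1\le\Lambda$.

The mean dissipation of the trial field $\hat{\mathbf y}+(t/D)\mathbf e$ is an upper bound on $\sigma^*_{yy}$. So for every $t$,

$$\sigma^*_{yy}\le p\sigma_a+q\sigma_b+4pq\left[t(\sigma_a-\sigma_b)+t^2(q\sigma_a+p\sigma_b+\Lambda\sigma_+)\right].$$

Minimising over $t$ gives $\sigma^*_{yy}\le U(\sigma_a,\sigma_b)$, where

$$U(a,b)=pa+qb-\frac{pq\,(a-b)^2}{qa+pb+\Lambda\max(a,b)}\tag{25}$$

Since $\rho^*_{yy}\sigma^*_{yy}\ge1$, this bounds $\rho$ from below.

For the opposite bound we use the divergence-free current $\mathbf j$ with Fourier components $\hat s\,n_x(-n_y,n_x,0)/(n_x^2+n_y^2)$, taking $\hat s\,\hat{\mathbf y}$ when $\mathbf n\parallel z$. It satisfies $\langle\tilde sj_y\rangle=\langle|\mathbf j|^2\rangle=4pqD'$ with $D'\ge\{n_x^2\}$. The same steps, with resistivities in place of conductivities, give $\rho\le U(\rho_a,\rho_b)$. Therefore

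$$\boxed{\;\frac1{U(1/\rho_a,\,1/\rho_b)}\ \le\ \rho\ \le\ U(\rho_a,\rho_b)\;}\tag{26}$$

Similarly, $1/U(1/\kappa_a,1/\kappa_b)\le\kappa\le U(\kappa_a,\kappa_b)$, provided $\kappa_c\le\max(\kappa_a,\kappa_b)$.

As $\beta\to1$ these become the parallel and series bounds. As $\beta\to0$ they take the form of the planar Hashin–Shtrikman bounds for an isotropic mixture of isotropic phases. Here neither the domains nor the pattern need be isotropic, and elastic compatibility supplies the constraint instead. In this limit the width of the interval is of third order in $\rho_a-\rho_b$.

## VII. ATTAINMENT OF THE BOUNDS

We now show that *every value allowed by Equation 26 is approached by patterns with the given $p$ and with $\eta\le\beta^2$.* Patterns independent of $z$ suffice. We may assume $k\ne0$.

For such patterns $(1-m^2)\eta=\langle s\,\Psi s\rangle$, where $\Psi$ is defined like $S$ but with multiplier $\cos^22\alpha$. The argument leading to Equation 15 applies equally to $\Psi$. It shows that the misfit of a layered pattern tends to the value given by

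$$(1-m^2)\,\eta=\sum_jt_j(1-m_j^2)\,\eta_j+\cos^22\alpha\sum_jt_j(m_j-m)^2\tag{27}$$

Start with a core of the pure type $s=-\varepsilon$, where $\varepsilon=\pm1$, and layer it repeatedly with the pure type $s=\varepsilon$. Suppose one layering takes the function from $G$ to $F$, and the proportion of core from $c_G$ to $c_F$. Equation 14 rearranges to the sequential lamination formula[14]

$$\frac{c_F}{F-\varepsilon\lambda}=\frac{c_G}{G-\varepsilon\lambda}-\frac{(c_G-c_F)\,\zeta}{1-\varepsilon\zeta\lambda}\tag{28}$$

Apply it twice, with mirror-image normals $\zeta$ and $\bar\zeta$, and let $\gamma=\mathrm{Re}\,\zeta$. Let the two layerings account for fractions $\theta$ and $1-\theta$ of the fall in core proportion, from 1 to $(1-\varepsilon m)/2$. By Equation 27 the misfit is $\gamma^2$. In terms of the function $f$ of Equation 17, the result is

$$\frac1{1-\varepsilon\lambda f}=\frac\theta{1-\varepsilon\lambda\zeta}+\frac{1-\theta}{1-\varepsilon\lambda\bar\zeta}\tag{29}$$

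Write $\omega=f(k)$. At $\theta=1/2$ we find $\omega=(\gamma-\varepsilon k)/(1-\varepsilon\gamma k)$, which is real. Equations 12 and 17 then give

$$\frac1\rho=p\sigma_a+q\sigma_b-\frac{pq(\sigma_a-\sigma_b)^2}{q\sigma_a+p\sigma_b+Y},\qquad Y=\sigma_0\frac{1+\omega}{1-\omega}=\sigma_0\,\frac{1+\gamma}{1-\gamma}\,\frac{1-\varepsilon k}{1+\varepsilon k}\tag{30}$$

Equivalently,

$$\rho=p\rho_a+q\rho_b-\frac{pq(\rho_a-\rho_b)^2}{q\rho_a+p\rho_b+1/Y}.$$

The choice $\gamma=\beta$, $\varepsilon k=-|k|$ gives $Y=\Lambda\sigma_+$, which is the lower bound of Equation 26. The choice $\gamma=-\beta$, $\varepsilon k=|k|$ gives $1/Y=\Lambda\max(\rho_a,\rho_b)$, which is the upper bound. Letting $|\gamma|$ approach $\beta$ from below keeps the approximating patterns within the allowed misfit.

Finally, layer two admissible patterns with $\zeta=1$. They have the same $m$, so by Equation 27 the result is admissible. By Equation 14, the attainable values of $1/(1-F(k))$ therefore form a convex set. Since $1/\rho$ is an affine function of this quantity, the whole interval is filled.

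For patterns independent of $z$, the same construction gives the exact range of the full tensor. The coefficient of $\lambda^2$ in Equation 8 shows that $f(0)=\{e^{-2i\alpha}\}$, so $|\mathrm{Re}\,f(0)|\le\beta$. The Schwarz–Pick inequality $|\omega-f(0)|\le|k|\,|1-\bar\omega f(0)|$ confines $f(0)$ to the disc with

$$\text{centre }\ \frac{(1-k^2)\,\omega}{1-k^2|\omega|^2},\qquad\text{radius }\ \frac{|k|(1-|\omega|^2)}{1-k^2|\omega|^2}.$$

This disc must contain a point whose real part is at most $\beta$ in modulus. Hence

$$|\omega|\le1,\qquad(1-k^2)\,|\mathrm{Re}\,\omega|+|k|(1+\beta|k|)\,|\omega|^2\le\beta+|k|\tag{31}$$

The boundary of this region consists of four arcs. Two lie on the unit circle, and are attained by Equation 16. Each of the others joins two points of the unit circle with real part $\pm\beta$, through the real point $\pm(\beta+|k|)/(1+\beta|k|)$. With the choices made above, Equation 29 traces a circular arc through the same three points as $\theta$ varies. So the whole boundary is attained, and the convexity just noted fills the interior.

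As $\beta\to0$ the region becomes a lens. Its two corners, $\omega=\pm i$, are Wittorff's crystals with one or the other family of boundaries.

## VIII. CONSEQUENCES FOR MEASURED DATA

For $p=0.5$, $\rho_a>\rho_b$ and $\beta\to0$, Equation 26 reduces to

$$\rho_b\,\frac{3\rho_a+\rho_b}{\rho_a+3\rho_b}\ \le\ \rho\ \le\ \rho_a\,\frac{\rho_a+3\rho_b}{3\rho_a+\rho_b}\tag{32}$$

Table 1: Values of $\rho/\rho_b$ for $p=0.5$.

| $\rho_a/\rho_b$ | Any pattern | Vanishing misfit (Equation 32) | Equation 1 |
|---|---|---|---|
| 2 | 1.333 to 1.500 | 1.400 to 1.429 | 1.417 |
| 4 | 1.600 to 2.500 | 1.857 to 2.154 | 2.050 |
| 10 | 1.818 to 5.500 | 2.385 to 4.194 | 3.659 |

Wittorff[1] found that Equation 1 fits the data of Gagnon et al.[18] to 1%, while the simple average is 6–7% too high. This corresponds to an anisotropy of about 2. At that anisotropy, every pattern of vanishing misfit gives a resistivity within 1.2% of Equation 1. Allowing $\beta=0.1$ widens the range only to $1.392\le\rho/\rho_b\le1.437$. The quality of the fit thus does not require a single family of boundaries.

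The position is different at extreme anisotropy. For $\rho_b\ll\rho_a$, Equation 1 gives $p^2\rho_a$. To leading order at each end, the exact range at vanishing misfit is

$$\frac{1+p}{1-p}\,\rho_b\ \le\ \rho\ \le\ \frac p{2-p}\,\rho_a\tag{33}$$

The pattern then matters greatly, and Equation 1 should be used only if the boundaries are known to be parallel.

## IX. EDGE EFFECTS AND LIMITATIONS

Equation 13 holds exactly for a finite bar, however few domains it contains. Consider a rectangle with sides along $x$ and $y$, with insulated long edges and equipotential ends, and with any twin pattern independent of $z$. Reflection in its edges preserves both domain types and generates a periodic pattern with the same $p$. Extend the potential evenly across the insulated edges, and oddly about its value at each contact. This solves the periodic problem with $\langle J_x\rangle=0$. The resistivity of the bar is therefore that of the reflected pattern, and edge effects alter only $\nu$.

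Three matters are left open. A resistance at the twin boundaries has not been included. For patterns varying along $c$, the range of $\rho$ has been found, but not that of the whole tensor. At small misfit, Equations 20 and 31 are both necessary for a set of several measurements, but they have not been shown to be jointly sufficient.

## REFERENCES

[1] V. W. Wittorff, arXiv:cond-mat/0305698 (2003).

[2] A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).

[3] Y. Grabovsky, Proc. R. Soc. Edinburgh A **123**, 423 (1993); V. Nesi, *ibid.* **123**, 633 (1993).

[4] P. Bogdan, arXiv:2611.29402 and arXiv:2612.32605 (2026). These credit Cao with the first counterexample, which used sixteen currents.

[5] G. W. Milton, in *Advances in Multiphase Flow and Related Problems*, edited by G. Papanicolaou (SIAM, 1986), p. 136.

[6] K. E. Clark and G. W. Milton, Proc. R. Soc. London A **448**, 161 (1995).

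[7] K. E. Clark and G. W. Milton, Proc. R. Soc. Edinburgh A **124**, 757 (1994).

[8] S. Barabash and D. Stroud, J. Phys.: Condens. Matter **11**, 10323 (1999); N. B. Murphy, D. Hallman, E. Cherkaev and K. M. Golden, arXiv:2412.01105 (2024).

[9] Y. Grabovsky, arXiv:2010.05051 (2020).

[10] G. W. Milton, arXiv:1705.02633 (2017), §2.

[11] A. N. Stroh, Philos. Mag. **3**, 625 (1958).

[12] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane* (Princeton, 2009).

[13] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chapter I.

[14] G. W. Milton, *The Theory of Composites* (Cambridge, 2002), Chapter 9, which presents the formulae of Backus and Tartar.

[15] G. W. Milton, arXiv:2008.03394 (2020).

[16] A. G. Khachaturyan, *Theory of Structural Transformations in Solids* (Wiley, 1983); R. V. Kohn, Continuum Mech. Thermodyn. **3**, 193 (1991).

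[17] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962); J. R. Willis, J. Mech. Phys. Solids **25**, 185 (1977).

[18] R. Gagnon, C. Lupien and L. Taillefer, Phys. Rev. B **50**, 3458 (1994).
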